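\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\co{\colon\thinspace}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Realizing the topological complexity of a polyhedron by a finite space}
\author{Claude}
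\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that sufficiently many interval subdivisions turn a connected, noncontractible finite space $P$ into a finite space of topological complexity $\max\{2,\TC(|\K(P)|)\}$, where $\K(P)$ is the order complex. Hence every connected compact polyhedron has a finite model with the same topological complexity. For barycentric subdivision, we prove the corresponding formula for the Lusternik--Schnirelmann category and disprove it for topological complexity.
\end{abstract}

\maketitle
{\footnotesize 2020 Mathematics Subject Classification : 55M30, 06A07, 54F15}

{\footnotesize Keywords : topological complexity, finite space, subdivision, Bing map}

\section{Introduction}

Farber's \emph{topological complexity} $\TC(X)$ counts the continuous rules needed to plan motions in a space $X$ \cite{Far03}. It is convenient for us to define it through the homotopic distance of Mac\'ias-Virg\'os and Mosquera-Lois \cite{MM18}. All invariants in this paper are unreduced.

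\begin{definition}
The \emph{homotopic distance} $\D(f_1,\ldots,f_r)$ of continuous maps $f_1,\ldots,f_r \co X' \to X$ is the least number of open sets covering $X'$ on each of which the $f_j$ are all homotopic. For a path-connected space $X$, we put
\[
\cat(X)=\D(\id,\mathrm{const}), \qquad \TC_r(X)=\D(\pr_1,\ldots,\pr_r), \qquad \TC(X)=\TC_2(X),
\]
where $\pr_j \co X^r \to X$ are the projections and $r \geq 2$.
\end{definition}

Let $P$ be a connected finite $T_0$ space, and write $|P|$ for the realization of its order complex $\K(P)$. Tanaka \cite{Tan18} identified $\TC(P)$ with a combinatorial invariant $\CC(P)$, which can be much larger than $\TC(|P|)$. Following Gonz\'alez \cite{Gon18}, he recovered $\TC(|P|)$ as a second invariant $\CC^{\infty}(P)$. This is the eventual homotopic distance of the two natural maps $\sd^k(P \times P) \to P$, where $\sd$ is barycentric subdivision; see \cite{MM19} for general pairs of maps. Here only the domain is subdivided, so $\CC^\infty(P)$ is not presented as the topological complexity of any finite space.

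Can $\TC(|P|)$ be attained by subdividing the space itself? Simplicial approximation no longer applies, because the target is refined as fast as the domain. Tanaka noted that the answer is negative if $P$ is weakly contractible but not contractible, and conjectured that it is negative for a model of the circle. Yoshise \cite{Yos23} disproved the conjecture by showing that the Khalimsky circles with at least ten points have topological complexity $2$. We answer the question for all $P$, using the poset $\Int P$ of closed intervals of $P$. This subdivision agrees with $\sd P$ when $P$ has height one.

\begin{main}[Theorem \ref{interval}]
Let $P$ be a connected, noncontractible finite space. For all sufficiently large $k$,
\[
\TC(\Int^k P)=\max\{2,\TC(|P|)\}.
\]
The same formula holds for $\cat$ and for each $\TC_r$.
\end{main}

Thus $\CC^\infty(P)=\CC(\Int^kP)$ for large $k$, except in the weakly contractible case noted by Tanaka. It follows that the topological complexity of a connected compact polyhedron is the minimum of those of its finite models.

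Our method also applies to barycentric subdivision. The eventual value of $\cat(\sd^kP)$ is the \emph{stable category} of C\'ardenas, Flores, Quintero and Villar-Li\~n\'an \cite{CFQV25}. Mosquera-Lois and Tanaka \cite{MT26} computed it for a family of weakly contractible spaces. They left open whether it is always at most $2\,\cat(|P|)$, and which values occur for connected spaces. We determine it completely.

\begin{main}[Theorem \ref{barycentric}]
Let $P$ be a connected, noncontractible finite space. For all sufficiently large $k$,
\begin{gather*}
\cat(\sd^kP)=\max\{2,\cat(|P|)\},\\
\TC(|P|) \leq \TC(\sd^kP) \leq \max\{2,\,2\,\cat(|P|)-1\}.
\end{gather*}
\end{main}

It is then natural to expect that Main Theorem 1 holds with $\sd$ in place of $\Int$. It does not.

\begin{main}[Theorem \ref{counterexample}]
There is a connected finite space $P$ such that $\TC(|P|) \leq 4$ and $\TC(\sd^kP)=5$ for every $k \geq 0$.
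\end{main}

Yoshise's proof rests on the fact that a loop winding once around a finite circle can be moved if it is longer than that circle. We create spare length in all directions at once, using the theorem of Krasinkiewicz \cite{Kra96} and Levin \cite{Lev96} that a generic real function has hereditarily indecomposable fibers. The principle that maps from such sets factor through heavily folded spaces comes from continuum theory; compare \cite{HO16}. The counterexample combines an isoperimetric inequality with a vanishing product of Hopf invariants. The latter is the mechanism of Iwase's counterexamples to Ganea's conjecture \cite{Iwa98}, which was adapted to $\TC$ in \cite{GGV19}.

Section 2 collects the properties shared by the two subdivisions. Section 3 constructs homotopies and open covers. We prove Main Theorem 1 in Section 4, as a case of a result on homotopic distance. Section 5 contains the proofs of Main Theorems 2 and 3.

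\section{Subdivisions of finite spaces}

A \emph{finite space} is a finite $T_0$ space, identified with a poset whose lower sets are the open sets \cite{Sto66,Bar11}. We write $U_x=\{y \mid y \leq x\}$, and $J_m$ for the fence $0<1>2<\cdots$ with last point $m$. Continuous maps are the order-preserving ones. Two of them are homotopic exactly when they are joined by a \emph{fence} of maps, that is, a sequence in which consecutive terms are comparable. In that case their realizations are homotopic.

We regard $P$ as the vertex set of $|P| \subset \mathbb{R}^P$, and give $|P|$ the metric of the maximum norm $\|\cdot\|$. The barycentric coordinates are denoted by $b_x$ for $x \in P$. The \emph{carrier} of $a \in |P|$ is the chain $\{x \mid b_x(a)>0\}$. The \emph{mesh} of a function from a finite space to a metric space is the largest distance between its values at comparable points. The mesh of a finite space whose points lie in a metric space is the mesh of the inclusion.

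\begin{definition}
The \emph{barycentric subdivision} $\sd P$ is the set of nonempty chains of $P$. The \emph{interval subdivision} $\Int P$ is the set of intervals $[x,y]$ with $x \leq y$ in $P$. Both are ordered by inclusion. They are functors, with $(\sd f)(\sigma)=f(\sigma)$ and $(\Int f)[x,y]=[f(x),f(y)]$.
\end{definition}

From now on, $S$ denotes either $\sd$ or $\Int$. Placing a chain at its barycenter, and $[x,y]$ at $(x+y)/2$, makes $\K(SP)$ a subdivision of $\K(P)$; see \cite{Wal88} for $\Int$. We thereby identify $|S^kP|$ with $|P|$, keeping the metric of $|P|$. For $Q \subset P$, the space $S^kQ$ is the subspace of $S^kP$ formed by the points lying in $|Q|$.

\begin{lemma}\label{basic}
Let $f,g \co P \to Q$ be continuous maps of finite spaces.
\begin{enumerate}
\item The mesh of $S^kP$ tends to $0$ as $k \to \infty$.
\item The map $\tau \co S^kP \to P$ sending a point to the maximum of its carrier is continuous, and $x \in S^kU_{\tau(x)}$ for all $x$.
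\item $|S^kf| \simeq |f|$.
\item If $f \leq g$, then $S^kf$ and $S^kg$ are joined by a fence of maps $h$ such that $h(S^kP') \subset S^kQ'$ whenever $f(P') \cup g(P') \subset Q'$. In particular, $S^k$ preserves homotopies.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is classical for $\sd$. For $\Int$, note that $|\Int f|=|f|$ for every $f$, and that $\Int^kJ_1$ divides $|J_1|=[0,1]$ into $2^k$ equal parts. Apply this to the indicator function $P \to J_1$ of $\{y \mid y \geq x\}$. We find that $\sum_{y \geq x}b_y$ has mesh at most $2^{-k}$ on $\Int^kP$. Each $b_y$ is a linear combination of these sums.

(2) Continuity is clear for $k=1$, and in general $\tau$ is the composite of $k$ such maps. The carrier of $x$ lies in $U_{\tau(x)}$, which gives the second assertion.

(3) Both maps send $|\sigma|$ into $|f(\sigma)|$ for each chain $\sigma$, so they are linearly homotopic.

(4) By iteration, it suffices to treat $k=1$. For $\Int$, the map $[x,y] \mapsto [f(x),g(y)]$ lies above both $\Int f$ and $\Int g$. For $\sd$, change $f$ into $g$ one point at a time, descending along a linear extension of $P$. The intermediate maps are continuous. If $f'$ and $f''$ are consecutive ones, then $f'(\sigma) \cup f''(\sigma)$ is a chain for each chain $\sigma$. This defines a map above both $\sd f'$ and $\sd f''$.
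\end{proof}

\begin{lemma}\label{contractible}
The space $S^kP$ is contractible if and only if $P$ is.
\end{lemma}

\begin{proof}
For $\sd$, this is due to Barmak and Minian \cite{BM12}. Call a finite space \emph{minimal} if no point covers, or is covered by, exactly one point. Every finite space is homotopy equivalent to a minimal one, and a contractible minimal space is a point \cite{Sto66}. By Lemma \ref{basic}(4), it suffices to show that $\Int P$ is minimal when $P$ is.

The interval $[x,y]$ covers no interval if $x=y$, and at least two if $x<y$. The number of intervals covering it is the number of points covered by $x$ plus the number of points covering $y$. Neither summand is $1$, so the sum is not $1$.
\end{proof}

We will use simplicial approximation in the following form. A \emph{rounding} of a function $\alpha \co Y \to |Q|$ on a finite space $Y$ is a continuous map $\psi \co Y \to Q$ such that $\psi(y)$ belongs to the carrier of $\alpha(y)$ for all $y$.

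\begin{lemma}\label{rounding}
Let $Q$ be a finite space, and fix any compatible metric on $|Q|$. There is $\lambda>0$ such that the following hold for every finite space $Y$.
\begin{enumerate}
\item Every function $\alpha \co Y \to |Q|$ of mesh less than $\lambda$ has a rounding.
\item If such functions $\alpha_t$ depend continuously on $t \in [0,1]$, then every rounding of $\alpha_0$ is homotopic to every rounding of $\alpha_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda$ so that each ball of radius $\lambda$ lies in the open star of a vertex. Let $q(y)$ be such a vertex for the ball about $\alpha(y)$. If $y' \leq y$, then $q(y')$ lies in the carrier of $\alpha(y)$. Hence $\psi(y)=\max\{q(y') \mid y' \leq y\}$ is defined, and it is a rounding.

Two roundings of the same function have comparable values at each point. Their pointwise maximum is continuous, so they are homotopic. A rounding of $\alpha_t$ is also a rounding of $\alpha_{t'}$ for $t'$ near $t$. Its homotopy class is therefore locally constant in $t$.
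\end{proof}

\section{Slow maps and crooked covers}

In this section, $W$ is a finite space with $N$ points. We first show that a map into $S^cW$ is determined up to homotopy by any nearby map into a much finer subdivision.

\begin{lemma}\label{kappa}
Fix $c \geq 0$. For all sufficiently large $j$, there is a continuous map $\kappa \co S^jW \to S^cW$ with $|\kappa| \simeq \id_{|W|}$ and the following property. If $p \co Y \to S^cW$ and $\psi \co Y \to S^jW$ are continuous, and $p(y)$ and $\psi(y)$ lie in a common simplex of $\K(W)$ for each $y$, then $p \simeq \kappa\circ\psi$.
\end{lemma}

\begin{proof}
For $w \in W$, let $W_w$ be the subspace of points comparable with $w$. The self-maps $\id \leq \max\{-,w\} \geq w$ of $W_w$ preserve every chain $\sigma$ containing $w$. By Lemma \ref{basic}(4), there is a homotopy
\[
H_w \co S^cW_w \times J_m \to S^cW_w
\]
from the identity to a constant map that preserves $S^c\sigma$ for all these $\sigma$. We take the same $m$ for all $w$.

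Choose a continuous function $|W| \to |J_m|=[0,m]$ that equals $0$ where $b_w \leq 1/(2N)$ and equals $m$ where $b_w \geq 1/N$. For large $j$, its restriction to $S^jW$ has a rounding $\theta_w \co S^jW \to J_m$, and $\mesh(S^jW)<1/(2N)$.

Let $R \subset S^cW \times S^jW$ be the union of the subspaces $R_\sigma=S^c\sigma \times S^j\sigma$ over all chains $\sigma$ of $W$. For $0 \leq t \leq m$, let $\mu_t \co J_m \to J_m$ send $i$ to the smaller of the integers $i$ and $t$. The $\mu_t$ form a fence of continuous maps. Define $h_{w,t} \co R \to R$ by
\[
h_{w,t}(v,z)=
\begin{cases}
\bigl(H_w(v,\mu_t\theta_w(z)),z\bigr) & \text{if } b_w(z)>0,\\
(v,z) & \text{if } \theta_w(z)=0.
\end{cases}
\]
If $(v,z) \in R_\sigma$ and $b_w(z)>0$, then $w \in \sigma$. So the first formula makes sense and preserves $R_\sigma$. The formulas agree when both apply. By the bound on the mesh, for any two comparable points of $R$ one of the formulas applies to both. Hence the $h_{w,t}$ form a fence of continuous maps starting at $h_{w,0}=\id$.

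Let $h \simeq \id_R$ be the composite of all the $h_{w,m}$ in a fixed order. Every $z$ satisfies $b_w(z) \geq 1/N$ for some $w$, and then $h_{w,m}(v,z)$ does not depend on $v$. Therefore $h(v,z)=(\kappa(z),z)$ for a function $\kappa$. Fixing $v \in S^c\sigma$, we see that $\kappa$ maps $S^j\sigma$ continuously into $S^c\sigma$. Each chain of $S^jW$ lies in some $S^j\sigma$, so $\kappa$ is continuous and $|\kappa|$ is linearly homotopic to the identity. Finally, $(p,\psi)$ maps $Y$ into $R$, and so $p \simeq \pr_1\circ h\circ(p,\psi)=\kappa\circ\psi$.
\end{proof}

For points of a finite space, let $\dist(y,y') \in \{0,1,\ldots,\infty\}$ be their distance in the comparability graph.

\begin{definition}
A continuous map $p \co Y \to S^cW$ of finite spaces is \emph{$(T,\eta)$-slow} if $\|p(y)-p(y')\| \leq \eta$ whenever $\dist(y,y') \leq T$.
\end{definition}

In the next statement, it is essential that $\eta$ does not depend on $c$.

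\begin{lemma}\label{slow}
Let $f,g \co W \to P$ be continuous maps of finite spaces, and suppose that $|f| \simeq |g|$ on an open neighborhood $U$ of a compact set $A \subset |W|$. For every sufficiently small $\eta>0$ and every $c \geq 0$, there is $T$ such that
\[
S^cf \circ p \simeq S^cg \circ p
\]
for all $(T,\eta)$-slow maps $p \co Y \to S^cW$ whose values lie within $\eta$ of $A$.
\end{lemma}

\begin{proof}
Let $\eta \leq 1/(2N)$ be so small that $U$ contains all points within $(N+3)\eta$ of $A$. Given $c$, take $j$ and $\kappa$ as in Lemma \ref{kappa}, with $\mesh(S^jW) \leq \eta$. Let $Z \subset S^jW$ consist of the points within $(N+2)\eta$ of $A$, so that $|Z| \subset U$. Put $F=S^cf \circ \kappa|_Z$ and $G=S^cg \circ \kappa|_Z$. By Lemma \ref{basic}(3), there is a homotopy $\Gamma_t \co |Z| \to |S^cP|$ from $|F|$ to $|G|$. None of these choices involves $T$, $Y$ or $p$.

Now let $p$ be as in the statement. For $w \in W$ and $y \in Y$, define
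\[
a_w(y)=\max\Bigl\{0,\ \max_{y' \in Y}\Bigl(b_w(p(y'))-\eta-\frac{\dist(y,y')}{T}\Bigr)\Bigr\}.
\]
Then $\mesh(a_w) \leq 1/T$ and
\[
b_w(p(y))-\eta \leq a_w(y) \leq b_w(p(y)).
\]
For the upper bound, use slowness when $\dist(y,y') \leq T$, and note that the remaining terms are negative. The sum $a=\sum_w a_w$ takes values in $[1-N\eta,1] \subset [1/2,1]$.

Let $\alpha(y)$ be the point with coordinates $a_w(y)/a(y)$. It lies in the simplex of $\K(W)$ spanned by the carrier of $p(y)$, and
\[
\|\alpha(y)-p(y)\| \leq N\eta, \qquad \mesh(\alpha) \leq 2(N+1)/T.
\]
In particular, $\alpha(y) \in |Z|$. By the uniform continuity of $\Gamma$, we can choose $T$, independently of $Y$ and $p$, so that Lemma \ref{rounding} applies to $\alpha \co Y \to |Z|$ and to all the functions $\Gamma_t\circ\alpha$.

Let $\psi \co Y \to Z$ be a rounding of $\alpha$. Then $F\circ\psi$ and $G\circ\psi$ are roundings of $\Gamma_0\circ\alpha$ and $\Gamma_1\circ\alpha$, so they are homotopic. The point $\psi(y)$ lies in every simplex of $\K(W)$ containing $\alpha(y)$, so $p \simeq \kappa\circ\psi$ by Lemma \ref{kappa}. We conclude that $S^cf\circ p \simeq F\circ\psi \simeq G\circ\psi \simeq S^cg\circ p$.
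\end{proof}

The inclusions of the members of an open cover will not be slow enough for Lemma \ref{slow} to apply directly. Instead, we factor them through subdivisions of slow maps.

\begin{definition}
A function $u$ from a finite space $L$ to a metric space is \emph{$(T,\rho)$-crooked} if
\[
\diam u(C_0 \cup \cdots \cup C_T) \leq 2\rho
\]
whenever $C_0,\ldots,C_T$ are connected subspaces of $L$, consecutive ones intersect, and $\diam u(C_i) \leq \rho$ for all $i$.
\end{definition}

\begin{proposition}\label{crooked}
Let $f_1,\ldots,f_r \co W \to P$ be continuous maps of finite spaces. Let $A_1,\ldots,A_n \subset |W|$ be compact sets, each having an open neighborhood on which the $|f_j|$ are all homotopic. Then there are $c$, $T$ and $\rho>0$ with the following property. If $k \geq c$ and $u \co L \to S^kW$ is a continuous $(T,\rho)$-crooked map with values in some $A_i$, then the maps $S^kf_j \circ u$ are all homotopic.
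\end{proposition}

\begin{proof}
Take $\eta$ small enough for Lemma \ref{slow}, for all the $A_i$ and all pairs of the $f_j$. Put $\rho=\eta/3$, and choose $c$ so that $V=S^cW$ has mesh at most $\rho/4$. Let $T$ be the largest of the numbers provided by that lemma.

Let $u$ be given, and write $S^kW=S^lV$ with $l=k-c$. Using the map $\tau \co S^lV \to V$ of Lemma \ref{basic}(2), put
\[
L_v=\{x \in L \mid \tau u(x) \geq v\} \qquad (v \in V).
\]
For $x \in L_v$, we have $\|u(x)-v\| \leq 2\mesh(V) \leq \rho/2$. Let $Y$ be the set of pairs $(v,C)$, where $v \in V$ and $C$ is a component of $L_v$. Order it by
\[
(v,C) \leq (v',C') \iff v \leq v' \text{ and } C \supset C',
\]
and let $p \co Y \to V$ be the projection. Its values lie within $\rho/2$ of $A_i$. If $(v_0,C_0),\ldots,(v_T,C_T)$ is a fence in $Y$, possibly with repetitions, then crookedness applies to $C_0,\ldots,C_T$ and gives
\[
\|v_0-v_T\| \leq \rho/2+2\rho+\rho/2=\eta.
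\]
So $p$ is $(T,\eta)$-slow, and the maps $S^cf_j \circ p$ are all homotopic.

We now lift $u$ through $S^lp$. For $v \leq v'$, each component of $L_{v'}$ lies in exactly one component of $L_v$. Hence $p$ restricts to an isomorphism $U_y \to U_{p(y)}$ for every $y \in Y$, and $S^lp$ restricts to an isomorphism $S^lU_y \to S^lU_{p(y)}$. For $x \in L$, let $y(x)=(\tau u(x),C)$, where $C$ is the component containing $x$. Since $u(x) \in S^lU_{\tau u(x)}$, there is a unique point $\tilde u(x) \in S^lU_{y(x)}$ over $u(x)$.

Suppose that $x \leq x'$. Then $x$ and $x'$ lie in the same component of $L_{\tau u(x)}$, so $y(x) \leq y(x')$. Both $\tilde u(x)$ and $\tilde u(x')$ thus lie in $S^lU_{y(x')}$, on which $S^lp$ is an order embedding. It follows that $\tilde u(x) \leq \tilde u(x')$, so $\tilde u \co L \to S^lY$ is continuous. The maps
\[
S^kf_j \circ u=S^l(S^cf_j \circ p) \circ \tilde u
\]
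are all homotopic by Lemma \ref{basic}(4).
\end{proof}

It remains to find covers by crooked sets. A continuum is \emph{indecomposable} if it is not the union of two proper subcontinua. A \emph{Bing map} is a continuous map such that every continuum contained in a fiber is indecomposable. Consequently, if two continua in a fiber intersect, then one contains the other.

\begin{theorem}[Krasinkiewicz \cite{Kra96}, Levin \cite{Lev96}]\label{bing}
Every continuous map from a compact metric space to $[0,1]$ is a uniform limit of Bing maps.
\end{theorem}

\begin{proposition}\label{cover}
Let $X$ be a compact metric space with an open cover $\mathcal{V}$. Let $e \geq 1$, and let $\Phi \co X \to [0,1]^e$ be a continuous map each of whose fibers lies in a member of $\mathcal{V}$. Fix $T$, $\rho>0$, and finitely many continuous maps $\pi_j$ from $X$ to metric spaces.

Then every finite space $F$ with points in $X$ and sufficiently small mesh has an open cover $L_0,\ldots,L_e$ with the following property: each component of each $L_i$ lies in a member of $\mathcal{V}$, and all the $\pi_j$ are $(T,\rho)$-crooked on it.
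\end{proposition}

\begin{proof}
By compactness, there is $\delta_0>0$ such that every set whose $\Phi$-image has diameter at most $\delta_0$ lies in a member of $\mathcal{V}$. Replace the first coordinate of $\Phi$ by a Bing map within $\delta_0/3$ of it, and call the result $\Psi$. Every set whose $\Psi$-image has diameter at most $\delta_0/3$ lies in a member of $\mathcal{V}$.

We claim that for some $\delta \in (0,\delta_0/3]$, the $\pi_j$ are $(T,\rho)$-crooked on every finite space $L$ in $X$ with $\mesh(L) \leq \delta$ and $\diam\Psi(L) \leq \delta$. Otherwise, for some $j$, we obtain violating tuples $(C_0^\nu,\ldots,C_T^\nu)$ along a sequence $\delta_\nu \to 0$. Pass to a subsequence on which each $C_i^\nu$ converges in the Hausdorff metric to a compact set $C_i$. Any two points of $C_i^\nu$ are joined within $C_i^\nu$ by steps of length at most $\delta_\nu$, so $C_i$ is a continuum. The $C_i$ lie in a single fiber of $\Psi$, consecutive ones intersect, and
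\[
\diam\pi_j(C_i) \leq \rho, \qquad \diam\pi_j(C_0 \cup \cdots \cup C_T) \geq 2\rho.
\]
Intersecting continua in that fiber are nested. By induction on $i$, the union $C_0 \cup \cdots \cup C_i$ is therefore one of $C_0,\ldots,C_i$. For $i=T$ this is a contradiction, and the claim follows.

Cover $[0,1]^e$ by $e+1$ families $\mathcal{O}_0,\ldots,\mathcal{O}_e$, each consisting of pairwise disjoint open sets of diameter at most $\delta$. For instance, take a fine triangulation and let $\mathcal{O}_i$ consist of the open stars, in its barycentric subdivision, of the barycenters of the $i$-simplices. Put
\[
L_i=\{x \in F \mid \Psi(U_x) \text{ lies in a member of } \mathcal{O}_i\}.
\]
These sets are open. By the Lebesgue number lemma, they cover $F$ when its mesh is small. Comparable points of $L_i$ are mapped into the same member of $\mathcal{O}_i$, and hence so is each component of $L_i$. If also $\mesh(F) \leq \delta$, then the claim applies to these components.
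\end{proof}

\section{Topological complexity and interval subdivision}

We can now compute the homotopic distance when the domain and the target are subdivided together.

\begin{theorem}\label{distance}
Let $f_1,\ldots,f_r \co W \to P$ be continuous maps of finite spaces, with $P$ connected, and put $n_0=\D(|f_1|,\ldots,|f_r|)$. Let $S$ be $\sd$ or $\Int$. Then
\[
n_0 \leq \D(S^kf_1,\ldots,S^kf_r) \leq \max\{2,n_0\},
\]
where the first inequality holds for all $k$ and the second for all sufficiently large $k$.
\end{theorem}

\begin{proof}
Suppose that the $S^kf_j$ are homotopic on each member of an open cover $\{L_i\}$ of $S^kW$. A chain lies in any open set containing its maximum, so the subcomplexes $|L_i|$ cover $|W|$. By Lemma \ref{basic}(3), the $|f_j|$ are homotopic on $|L_i|$. They are then homotopic on an open neighborhood that deformation retracts onto $|L_i|$. This proves the first inequality.

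Put $n=\max\{2,n_0\}$, and cover $|W|$ by $n$ open sets on which the $|f_j|$ are homotopic. Let $\varphi_1,\ldots,\varphi_n$ be a subordinate partition of unity, with compact supports $A_1,\ldots,A_n$. Take $c$, $T$ and $\rho$ from Proposition \ref{crooked}. All the $\varphi_i$ are constant on each fiber of
\[
\Phi=(\varphi_1,\ldots,\varphi_{n-1}) \co |W| \to [0,1]^{n-1}.
\]
Since $n-1 \geq 1$, Proposition \ref{cover} applies to $\Phi$, the cover by the sets $\{\varphi_i>0\}$, and the identity of $|W|$. For large $k$, it gives a cover of $S^kW$ by $n$ open sets such that the inclusion of each of their components is $(T,\rho)$-crooked and has values in some $A_i$. By Proposition \ref{crooked}, the $S^kf_j$ are homotopic on each component, and hence on each of the $n$ open sets.
\end{proof}

Unlike barycentric subdivision, interval subdivision commutes with products. This yields our first main result.

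\begin{theorem}\label{interval}
Let $P$ be a connected, noncontractible finite space, and let $r \geq 2$. For all sufficiently large $k$,
\[
\TC_r(\Int^kP)=\max\{2,\TC_r(|P|)\}, \qquad \cat(\Int^kP)=\max\{2,\cat(|P|)\}.
\]
\end{theorem}

\begin{proof}
The projections induce an isomorphism $\Int^k(P^r) \cong (\Int^kP)^r$ and a homeomorphism $|P^r| \cong |P|^r$. Applying Theorem \ref{distance} to the projections $P^r \to P$, we obtain
\[
\TC_r(|P|) \leq \TC_r(\Int^kP) \leq \max\{2,\TC_r(|P|)\}
\]
for large $k$. A space with $\TC_r=1$ is contractible, so the middle term is at least $2$ by Lemma \ref{contractible}. For $\cat$, use the identity and a constant map instead.
\end{proof}

A \emph{finite model} of a space is a finite space of the same weak homotopy type.

\begin{corollary}
For a connected compact polyhedron $X$,
\[
\TC(X)=\min\{\TC(Q) \mid Q \text{ is a finite model of } X\}.
\]
The same holds for $\cat$ and for each $\TC_r$.
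\end{corollary}

\begin{proof}
By McCord's theorem \cite{McC66}, $Q$ is a finite model of $X$ exactly when $|Q| \simeq X$. Then $\TC(Q) \geq \TC(X)$, by Theorem \ref{distance} with $k=0$. If $X$ is contractible, a point attains equality. Otherwise $\TC(X) \geq 2$, and we apply Theorem \ref{interval} to the face poset of a triangulation of $X$. The other invariants are treated in the same way.
\end{proof}

\section{Topological complexity and barycentric subdivision}

We begin with what remains true for $\sd$.

\begin{theorem}\label{barycentric}
Let $P$ be a connected, noncontractible finite space, and put $n=\cat(|P|)$. For all sufficiently large $k$, we have $\cat(\sd^kP)=\max\{2,n\}$ and
\[
\TC(|P|) \leq \TC(\sd^kP) \leq \cat(\sd^kP \times \sd^kP) \leq \max\{2,2n-1\}.
\]
\end{theorem}

\begin{proof}
The equality follows from Theorem \ref{distance} and Lemma \ref{contractible}. The first inequality is the case $k=0$ of Theorem \ref{distance} for the two projections onto $\sd^kP$. The second holds for every path-connected space.

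For the third, take a partition of unity $\varphi_1,\ldots,\varphi_n$ subordinate to a categorical open cover of $|P|$, with supports $A_i$. Take $c$, $T$ and $\rho$ from Proposition \ref{crooked}, applied to the identity of $P$ and a constant map. Cover $X=|P| \times |P|$ by the sets $\{\varphi_i>0\} \times \{\varphi_j>0\}$. If $n \geq 2$, put
\[
\Phi(a,a')=(\varphi_1(a),\ldots,\varphi_{n-1}(a),\varphi_1(a'),\ldots,\varphi_{n-1}(a')) \in [0,1]^{2n-2}.
\]
If $n=1$, let $\Phi \co X \to [0,1]$ be constant.

Apply Proposition \ref{cover} to the two projections of $X$ and to $F=\sd^kP \times \sd^kP$. For large $k$, we obtain a cover of $F$ by $\max\{2,2n-1\}$ open sets. On each of their components, each projection to $\sd^kP$ is $(T,\rho)$-crooked and has values in some $A_i$. By Proposition \ref{crooked}, both projections are homotopic there to the chosen constant. So the cover is categorical.
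\end{proof}

In particular, $\TC(\sd^kP)=\TC(|P|)$ for large $k$ whenever $\TC(|P|)=2\,\cat(|P|)-1>1$. This includes all finite models of even spheres and of closed orientable surfaces of genus at least two \cite{Far03}.

The theorem also solves the realization problem of \cite{MT26}. Put $\cat_w(P)=\cat(|P|)$ and $\cat_s(P)=\min_k\cat(\sd^kP)$. For a disconnected space, the category is the sum of those of the components.

\begin{corollary}
Every finite space satisfies $\cat_s \leq 2\,\cat_w$. The triples $(\cat_w,\cat_s,\cat)$ of connected finite spaces are exactly
\[
(1,1,1), \qquad (1,2,c) \text{ with } c \geq 2, \qquad (a,a,c) \text{ with } 2 \leq a \leq c.
\]
\end{corollary}

\begin{proof}
Theorem \ref{barycentric}, Lemma \ref{contractible} and the inequalities $\cat_w \leq \cat_s \leq \cat$ exclude all other triples for connected spaces. Summing over components gives the first assertion. A point realizes $(1,1,1)$, and \cite[Theorem 1.1 and Section 4]{MT26} realizes $(1,2,c)$.

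Let $2 \leq a \leq c$. Subdividing a model of the $(a-1)$-torus gives a space $X$ with triple $(a,a,a)$. The space $Y$ with $c$ maximal points, each above the same two minimal points, has triple $(2,2,c)$ \cite[Remark 2.3]{CFQV25}. Form $Z$ by joining minimal points $x \in X$ and $y \in Y$ with a new fence $x<u>v<w>y$. Then $|Z| \simeq |X| \vee |Y|$, so $\cat_w(Z)=\cat_s(Z)=a$. Since $Y$ is a retract of $Z$, we have $\cat(Z) \geq c$.

Take categorical open covers $X_1,\ldots,X_c$ of $X$ and $Y_1,\ldots,Y_c$ of $Y$, with $x \in X_1$ and $y \in Y_2$. Add $u,v$ to $X_1$ and $v,w$ to $Y_2$. Each $X_i \cup Y_i$ is then a disjoint union of categorical open sets of the connected space $Z$. Hence $\cat(Z)=c$.
\end{proof}

The inequality $\cat_s \leq 2\,\cat_w$ also shows that the list of triples of arbitrary finite spaces in \cite[Theorem 1.2]{MT26} is complete.

We turn to the counterexample. The $k$th barycentric subdivision of a $d$-simplex $\Delta$ has $((d+1)!)^k$ simplices of dimension $d$, which we call \emph{chambers}. A product of two subdivided $s$-simplices has far fewer cells, even when $2s$ is somewhat larger than $d$. We will show that a homotopy on such a product cannot sweep across $\Delta$. A common facet of two chambers is called a \emph{wall}.

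\begin{lemma}\label{isoperimetric}
Let $d \geq 2$ and $q=2/d!$. Let $\Omega$ be a set containing a proportion $m$ of the chambers of $\sd^k\Delta$, and let $E$ be the number of walls between $\Omega$ and its complement. Then $2m(1-m) \leq 4q^{k-1}E$.
\end{lemma}

\begin{proof}
For a facet $F$ of $\Delta$, let $m_F$ be the proportion of $\Omega$ among the chambers having a facet in $F$. We prove the lemma together with the inequality
\begin{equation}\label{trace}
|m-m_F| \leq q^kE
\end{equation}
by induction on $k$. Both are trivial for $k=0$.

The $d$-simplices $\sigma$ of $\sd\Delta$ correspond to the orderings of the vertices of $\Delta$. Two of them share a facet when their orderings differ by an adjacent transposition. The simplex $\sigma$ has a facet in $F$ when the vertex $v$ opposite $F$ comes last. Let $m^\sigma$, $m^\sigma_G$ and $E_\sigma$ be the quantities above for $\sd^{k-1}\sigma$ and a facet $G$ of $\sigma$.

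If $G$ is a common facet of $\sigma$ and $\sigma'$, let $E_G$ count the walls in $G$ between $\Omega$ and its complement. Since $G$ contains $(d!)^{k-1}$ walls, we have $|m^\sigma_G-m^{\sigma'}_G| \leq q^{k-1}E_G$. Note that $E$ is the sum of all the $E_\sigma$ and $E_G$.

Let $\sigma_0,\ldots,\sigma_l$ be distinct simplices such that consecutive ones share a facet, and let $G$ be a facet of $\sigma_l$. Using \eqref{trace} at most twice in each $\sigma_i$, we get
\begin{equation}\label{gallery}
\max\bigl\{|m^{\sigma_0}-m^{\sigma_l}|,\ |m^{\sigma_0}-m^{\sigma_l}_G|\bigr\} \leq 2q^{k-1}\Bigl(\sum_{i=0}^l E_{\sigma_i}+\sum_{i=1}^l E_{\sigma_{i-1} \cap \sigma_i}\Bigr).
\end{equation}
For each $\sigma_0$, take the sequence that moves $v$ step by step to the last position, and let $G=\sigma_l \cap F$. The order of the other vertices is unchanged along the way. Hence each simplex and each common facet occurs in at most $d+1$ of these $(d+1)!$ sequences, and each possible last term occurs exactly $d+1$ times. Averaging \eqref{gallery} over $\sigma_0$ gives $|m-m_F| \leq 2q^{k-1}E/d!$, which is \eqref{trace}.

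By \eqref{gallery}, any two of the $m^\sigma$ differ by at most $2q^{k-1}E$, and so $|m^\sigma-m| \leq 2q^{k-1}E$. The number $2m(1-m)$ is the mean of $|1_\Omega-m|$ over all chambers. By the triangle inequality and induction,
\[
2m(1-m) \leq \frac{1}{(d+1)!}\sum_\sigma 4q^{k-2}E_\sigma+2q^{k-1}E \leq 4q^{k-1}E. \qedhere
\]
\end{proof}

Write $\chi(K)$ for the face poset of a simplicial complex $K$. Then $\sd^k\chi(K)=\chi(\sd^kK)$ and $|\chi(K)|=|K|$.

\begin{proposition}\label{obstruction}
Let $K$ be a connected finite simplicial complex, $A$ a connected subcomplex of dimension $s$, and $\Delta$ a maximal simplex of $K$ of dimension $d$. Suppose that $2((s+1)!)^2<d!$, and that the complement of the interior of $\Delta$ in $|K|$ retracts onto $|A|$. Then $\TC(\sd^k\chi(K)) \geq \TC(|A|)$ for all sufficiently large $k$.
\end{proposition}

\begin{proof}
Put $X=\chi(\sd^kK)$ and $X_A=\chi(\sd^kA)$, and let $M$ be the number of points of $X_A \times X_A$. Then $M=O(((s+1)!)^{2k})$, so $Mq^k \to 0$ for $q=2/d!$. Let $k \geq 1$ be so large that $8(d+1)Mq^{k-1}<3/8$.

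Let $B \subset X$ have at most $2M$ points. Form the graph whose vertices are the chambers of $\sd^k\Delta$ and whose edges are the walls. Delete an edge if the wall or one of its two chambers belongs to $B$. At most $2(d+1)M$ edges are deleted.

Some component of the remaining graph contains more than half of the chambers. Otherwise a union of components would contain a proportion $m \in [1/4,3/4]$ of them, and Lemma \ref{isoperimetric} would give $3/8 \leq 8(d+1)Mq^{k-1}$. This large component has more than one vertex, so none of its chambers or walls lies in $B$. They span a connected subcomplex $\Lambda(B)$ of $\K(X)$, which lies in the interior of $\Delta$ and is disjoint from $|B|$.

Now let $L \subset X_A \times X_A$ be a subspace on which the two projections to $X$ are joined by a fence $f_0,\ldots,f_l$. Put $B_i=f_{i-1}(L) \cup f_i(L)$. The fence gives a homotopy $H_t \co |L| \to |K|$, for $0 \leq t \leq l$, with values in $|B_i|$ when $t \in [i-1,i]$. The complexes $\Lambda(B_i)$ and $\Lambda(B_{i+1})$ share a chamber. So there is a path $z(t)$ in the interior of $\Delta$ with $z([i-1,i]) \subset \Lambda(B_i)$ for all $i$. In particular, $H_t$ misses $z(t)$.

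Compose $H_t$ with the radial projection from $z(t)$ onto $\partial\Delta$, extended by the identity outside $\Delta$, and then with the retraction onto $|A|$. This is a homotopy in $|A|$ between the two projections of $|L| \subset |A| \times |A|$.

Finally, take an open cover of $X \times X$ that realizes $\TC(X)$, and intersect it with $X_A \times X_A$. The resulting subcomplexes $|L|$ cover $|A| \times |A|$. Passing to open neighborhoods that deformation retract onto them gives $\TC(|A|) \leq \TC(X)$.
\end{proof}

We therefore need an $s$-dimensional complex whose topological complexity drops when a cell of dimension nearly $2s$ is attached. We use two classical facts about an odd prime $\ell$; see also \cite{Rav04}.
\begin{itemize}
\item There is an element $\beta_1$ of order $\ell$ in the stable stem $t=2\ell^2-2\ell-2$ such that $\beta_1^2 \neq 0$ \cite{Tod59}.
\item The double suspension $\pi_i(S^{2j-1}) \to \pi_{i+2}(S^{2j+1})$ is $\ell$-locally surjective for $i \leq 2j\ell-3$ \cite{Ser53}.
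\end{itemize}
In the stem $t$, the second fact applies for all $j \geq \ell$. So $\beta_1$ is the stable class of a map $b \co S^{2\ell-1+t} \to S^{2\ell-1}$. We take
\[
\ell=37, \quad t=2662, \quad n=4\ell=148, \quad s=2n+t=2958, \quad d=n+2t+1=5473.
\]
Since $2(s+1)=5918=d+445$ and $5919<2^{13}$, we have
\begin{equation}\label{numbers}
\frac{d!}{((s+1)!)^2} \geq \binom{5918}{2959}\,5918^{-445} \geq \frac{2^{5918}}{5919^{446}}>2^{120}.
\end{equation}

Let $\beta \co S^{s-1} \to S^{2n-1}$ be the iterated suspension of $b$, and let $\gamma=b*b \co S^{d-2} \to S^{n-1}$ be the join of $b$ with itself. Rearranging join factors gives $\beta*\beta=\pm\Sigma^{3n}\gamma$. With $\iota_1,\iota_2$ the two inclusions of $S^n$ into $S^n \vee S^n$, define
\[
B=(S^n \vee S^n) \cup_{[\iota_1,\iota_2]\circ\beta} e^s, \qquad Z=B \cup_{\iota_1\circ\Sigma\gamma} e^d.
\]
We write $C\beta \co D^s \to D^{2n}=D^n \times D^n$ and $C\gamma \co D^{d-1} \to D^n$ for the cones on $\beta$ and $\gamma$. We also regard $\iota_1$ and $\iota_2$ as maps on $D^n$ that send the boundary to the base point.

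\begin{lemma}\label{lower}
$\TC(B) \geq 5$.
\end{lemma}

\begin{proof}
We use Farber's zero-divisor argument in stable cohomotopy $\pi^*$. The identity of $S^n \vee S^n$ and the map $C\beta$ define a map $B \to S^n \times S^n$. Its components give classes $x,y \in \pi^n(B)$ with $x^2=y^2=0$. The product $xy$ is represented by the collapse $B \to S^s$ followed by $\pm\Sigma\beta$. Whitehead products are stably trivial, so there is a stable map $i \co S^s \to B$ of degree one on the top cell. It satisfies $i^*(xy)=\pm\beta_1$.

Put $\bar x=x \times 1-1 \times x$ and $\bar y=y \times 1-1 \times y$ in $\pi^n(B \times B)$. As $n$ is even,
\[
\bar x^2\bar y^2=4\,(xy) \times (xy).
\]
This class evaluates to $\pm4\beta_1^2 \neq 0$ on $i \wedge i$. Both $\bar x$ and $\bar y$ vanish on any open set on which the projections are homotopic. If four such sets covered $B \times B$, then $\bar x^2\bar y^2$ would be zero.
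\end{proof}

\begin{lemma}\label{upper}
$\cat(Z) \leq 3$ and $\TC(Z) \leq \cat(Z \times Z) \leq 4$.
\end{lemma}

\begin{proof}
The subcomplex $Z_1=(S^n \cup_{\Sigma\gamma}e^d) \vee S^n$ is a suspension, and $Z=Z_1 \cup e^s$. Hence $\cat(Z) \leq 3$. For the product we use Whitehead's characterization of category \cite[Chapter 1]{CLOT03}. It suffices to deform the diagonal $Z \times Z \to (Z \times Z)^4$ into the fat wedge $\Theta$, which consists of the points having at least one of their four coordinates at the base point.

Let $V \subset Z^4$ be the wedge of the four factors, and let $\iota_a^i$ denote $\iota_a$ in the $i$th summand. By homotopy extension, the diagonal of $Z$ is homotopic to a map $\delta \co Z \to Z^4$ whose restriction to $Z_1$ is the fourfold pinch map into $V$. On the cell $e^s$, the map $\delta$ defines a class $\xi \in \pi_s(Z^4,V)$. Since $\beta$ is a suspension,
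\[
\partial\xi=\Bigl[\sum_i\iota_1^i,\sum_j\iota_2^j\Bigr]\circ\beta=\sum_{i,j}[\iota_1^i,\iota_2^j]\circ\beta.
\]
The terms with $i=j$ vanish in $V$. For $i \neq j$, the term is the boundary of
\[
\xi_{ij}=(\iota_1^i \times \iota_2^j)\circ C\beta \co (D^s,\partial D^s) \to (Z^4,V).
\]
The map $\partial$ is injective, because $\pi_s(V) \to \pi_s(Z^4)$ is surjective. Hence $\xi=\sum_{i \neq j}\xi_{ij}$. After a homotopy relative to $Z_1$, we may assume that $\delta$ equals $\xi_{ij}$ on pairwise disjoint closed discs $D_{ij} \subset e^s$, and that it maps the complement of their interiors into $V$.

Consider $\delta \times \delta \co Z \times Z \to Z^4 \times Z^4=(Z \times Z)^4$, which is homotopic to the diagonal. At most two coordinates of $\delta(z)$ differ from the base point, and at most one does unless $z$ is interior to some $D_{ij}$. So $\delta \times \delta$ has values in $\Theta$ outside the interiors of the discs $D_{ij} \times D_{kl}$ with $\{i,j,k,l\}=\{1,2,3,4\}$. On such a disc, after permuting the four target factors, it has the form
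\[
(\phi_1 \times \phi_2 \times \phi_3 \times \phi_4)\circ(C\beta \times C\beta),
\]
where $\phi_a \co (D^n,\partial D^n) \to (Z \times Z,*)$ and $\phi_1=(\iota_1,*)$.

A map of pairs $(D^{2s},\partial D^{2s}) \to (D^{4n},\partial D^{4n})$ is determined up to homotopy by its boundary class. For $C\beta \times C\beta$, this class is $\pm\beta*\beta=\pm\Sigma^{3n}\gamma$. Thus our disc represents, up to sign, the class of
\[
(\phi_1\circ C\gamma) \times \phi_2 \times \phi_3 \times \phi_4
\]
in $\pi_{2s}((Z \times Z)^4,\Theta)$. The first factor is null-homotopic relative to the boundary, since $\iota_1\circ\Sigma\gamma$ is trivial in $Z$. The class is therefore zero, and each of these discs can be deformed into $\Theta$ relative to its boundary.
\end{proof}

\begin{theorem}\label{counterexample}
There is a connected finite space $P$ such that $\TC(|P|) \leq 4$ and $\TC(\sd^kP)=5$ for every $k \geq 0$.
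\end{theorem}

\begin{proof}
Choose a finite $s$-dimensional simplicial complex $A$ with $|A| \simeq B$ \cite[Theorem 2C.5]{Hat02}. Represent the attaching map of $e^d$ by a simplicial map from a triangulated $S^{d-1}$ to $A$. Let $K$ be the union of its simplicial mapping cylinder and the cone on $S^{d-1}$, so that $|K| \simeq Z$. Let $\Delta$ be a $d$-simplex of the cone. The cone is a ball, so the complement of the interior of $\Delta$ in $|K|$ retracts onto the mapping cylinder, and hence onto $|A|$.

For all large $k$, Proposition \ref{obstruction}, the estimate \eqref{numbers} and Lemma \ref{lower} give $\TC(\sd^k\chi(K)) \geq 5$. Theorem \ref{barycentric} and the bound $\cat(Z) \leq 3$ give the reverse inequality. Take $P=\sd^{k_0}\chi(K)$ with $k_0$ large. Then $\TC(|P|)=\TC(Z) \leq 4$ by Lemma \ref{upper}.
\end{proof}

For this space, $\TC(\Int^kP) \leq 4$ for large $k$, so the two subdivisions lead to different values. We have not determined $\TC(\sd^kP)$ for large $k$ in general, when the bounds of Theorem \ref{barycentric} differ.

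\begin{question}
Does every connected finite space $P$ satisfy $\TC(\sd^kP) \leq \TC(|P|)+1$ for all sufficiently large $k$?
\end{question}

\end{document}
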